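\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\per}{\opname{per}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ten}{\otimes}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Graded gentle one-cycle algebras]{Graded gentle one-cycle algebras as trivial extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

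\begin{abstract}
Kalck and Yang found normal forms for graded gentle one-cycle algebras up to derived equivalence. We give a short proof of their theorem, valid over any field. It consists in writing such an algebra as a trivial extension of a gentle tree algebra and applying a single tilting complex.\\
{\bf Keywords}: derived equivalence, gentle one-cycle algebra, graded algebra, tilting complex, trivial extension.\\
{\bf 2020 MSC}: 16E35, 16E45, 16G20.
\end{abstract}

\maketitle

\section{Introduction}

Gentle algebras entered representation theory through the study of algebras derived equivalent to quivers of types $A$ and $\widetilde{A}$ \cite{AH,AS}. Those with exactly one cycle also account for all derived discrete algebras outside Dynkin type \cite{V,BGS}. Their graded versions, regarded as dg algebras with zero differential, occur in the theory of partially wrapped Fukaya categories \cite{HKK,LP}. Kalck and Yang showed that two families of graded algebras suffice to describe the one-cycle case.

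For $p,q\geq 1$ and $r\in\Z$, let $\Gamma(p,q,r)$ be the path algebra of the quiver
\[
\xymatrix@R=0.6pc@C=2pc{
& x_1\ar[r]^{\beta_2} & \cdots\ar[r] & x_{p-1}\ar[dr]^{\beta_p} & \\
x_0\ar[ur]^{\beta_1}\ar[dr]_{\gamma_1} & & & & x_p\\
& \cdot\ar[r]_{\gamma_2} & \cdots\ar[r] & \cdot\ar[ur]_{\gamma_q} &
}
\]
with $\gamma_1$ in degree $r$ and all other arrows in degree $0$. Let $\Gamma'(q,r)$ be the algebra with radical square zero whose quiver is an oriented cycle of length $q$, with one arrow in degree $q-r$ and all others in degree $0$.\footnote{We compose paths from left to right. The opposite convention is used in \cite{KY}, so the quivers there are opposite to ours and the algebras are the same.}

\begin{theorem}[{\cite[Theorem 1.1]{KY}}]\label{t:main}
Over an arbitrary field, every graded gentle one-cycle algebra $A$ is derived equivalent
\begin{itemize}
\item[(a)] to some $\Gamma(p,q,r)$ with $p,q\geq 1$ and $r\in\Z$, if the global dimension of $A$ is finite;
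\item[(b)] to some $\Gamma'(q,r)$ with $q\geq 1$ and $r\in\Z$, if the global dimension of $A$ is infinite.
\end{itemize}
\end{theorem}

This theorem is the basis for the description of the derived categories of these algebras in \cite{KY,CY}. We know of two earlier approaches to it. The original one starts from the ungraded classifications of \cite{AS} and \cite{V,BGS}. It lifts them to graded modules by Marcus's version of Rickard's theorem \cite{M}, passes to dg modules by means of orbit categories, and finishes with two families of tilting objects and a formality criterion for bigraded dg algebras. The second approach is geometric. It rests on the surface model of a graded gentle algebra, the independence of the Fukaya category from the chosen arc system, and the classification of line fields \cite{HKK,LP}; see \cite{O} for algebras which are not homologically smooth. Fushimi and Xing \cite{FX} treat one-cycle algebras in this way, and they also settle the conjecture of \cite{KY} on the graded clock condition.

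Our aim is to prove Theorem~\ref{t:main} directly. Beyond basic homological algebra, we quote only Keller's Morita theorem for dg algebras. In particular the ungraded case is not assumed, no surface is needed, and there is no sequence of mutations. Parts (a) and (b) are proved together.

The strategy is to cut the cycle. Removing one of its arrows from $A$ leaves a gentle tree algebra $B$, say with $n$ vertices, and we may assume that $B$ lies in degree $0$. Then $A$ is a trivial extension
\[
A\cong B\ltimes(DE_u\ten_k\Sigma^{-d}E_v),
\]
where $E_u$ and $E_v$ are two of the $n+1$ uniserial modules given by the permitted threads of $B$. These $n+1$ modules carry a cyclic order, and each has non-zero $\opname{Ext}^*$ only to itself and to its successor. Any $n$ of them, suitably shifted, form a tilting complex whose endomorphism algebra depends only on $n$. After tilting, all that remains of $A$ is $n$, the distance $\ell$ from $u$ to $v$ in the cyclic order, and one integer $\omega$ which records the degrees. The algebras $\Gamma$ and $\Gamma'$ realise every triple $(n,\ell,\omega)$, and the theorem follows, with explicit parameters (Theorem~\ref{t:explicit}).

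Several ingredients are known, although we prove what we use. Threads and their permutation are due to Avella-Alaminos and Geiss \cite{AG}. We handle them by means of the blossoming quiver \cite{PPP}, a device which Asashiba used for this purpose (see \cite{N}). The graph in Lemma~\ref{l:generation} is the one of Schroll \cite{S}. The modules $E_w$ form an exceptional cycle in the sense of \cite{BPP}; for arbitrary gentle algebras such objects are studied in \cite{B,GZ}. That gentle tree algebras with the same number of vertices are derived equivalent goes back to \cite{AH}. Proposition~\ref{p:extension} adapts Rickard's argument for $B\ltimes DB$ \cite{R}; compare \cite{BL} for one-point extensions. Our contribution is the reduction of Theorem~\ref{t:main} to these ingredients by cutting an arrow.

Section~\ref{s:derived} explains how to tilt a trivial extension. In Section~\ref{s:tree} we construct the tilting complex over a gentle tree algebra, and in Section~\ref{s:cycle} we deduce Theorem~\ref{t:main}.

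\section{Derived equivalences}\label{s:derived}

We fix a field $k$ and write $\ten=\ten_k$ and $D=\Hom_k(?,k)$. Modules are right modules unless otherwise stated.

\subsection{DG algebras}

For a dg algebra $A$, let $\cd(A)$ be its derived category, with suspension $\Sigma$, and let $\per(A)=\thick(A)$ be the thick subcategory generated by $A$. Two dg algebras are \emph{derived equivalent} if their derived categories are triangle equivalent. We write $\cHom_A(X,Y)$ for the complex of homomorphisms, and put $\Hom^j(X,Y)=\Hom_{\cd(A)}(X,\Sigma^jY)$. Recall that $X$ is \emph{$\ch$-projective} if $\cHom_A(X,?)$ takes acyclic dg modules to acyclic complexes.

\begin{theorem}[{Keller \cite[Section 6.1]{K}}]\label{t:keller}
Let $A$ be a dg algebra.
\begin{itemize}
\item[(a)] If $X$ is an $\ch$-projective dg $A$-module with $\thick(X)=\per(A)$, then $A$ is derived equivalent to $\cEnd_A(X)$.
\item[(b)] If $A\to A'$ is a quasi-isomorphism of dg algebras, then $A$ is derived equivalent to $A'$.
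\end{itemize}
\end{theorem}

\subsection{Trivial extensions}

If $M$ is a dg bimodule over a dg algebra $R$, the \emph{trivial extension} $R\ltimes M$ is the complex $R\oplus M$ with the product $(f,m)(f',m')=(ff',fm'+mf')$. For a finite-dimensional algebra $B$, finite-dimensional $B$-modules $U,V$ and an integer $d$, put
\[
B[U,V,d]=B\ltimes(DU\ten\Sigma^{-d}V).
\]
This is a graded algebra with $B$ in degree $0$ and the bimodule $DU\ten V$ in degree~$d$.

A \emph{tilting complex} over $B$ is a bounded complex $T$ of finitely generated projective modules such that $\thick(T)=\per(B)$ and $\Hom^j(T,T)=0$ for $j\neq 0$.

\begin{proposition}\label{p:extension}
Let $T$ be a tilting complex over $B$ and $C=\End_{\cd(B)}(T)$. Assume that $\Hom^*(T,U)$ is concentrated in degree $a$ and $\Hom^*(T,V)$ in degree $b$. Consider the $C$-modules $U'=\Hom^a(T,U)$ and $V'=\Hom^b(T,V)$. Then $B[U,V,d]$ is derived equivalent to $C[U',V',d+b-a]$.
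\end{proposition}

\begin{proof}
Put $M=DU\ten\Sigma^{-d}V$ and $A=B\ltimes M$. The dg $A$-module $T\ten_BA$ is $\ch$-projective, and it generates $\per(A)$ because $T$ generates $\per(B)$. By Theorem~\ref{t:keller}(a), $A$ is derived equivalent to
\[
\cEnd_A(T\ten_BA)\cong\cHom_B(T,T\ten_BA)=\cEnd_B(T)\oplus\cHom_B(T,T\ten_BM).
\]
The first summand $R=\cEnd_B(T)$ is a dg subalgebra. An endomorphism in the second summand has image in $T\ten_BM$ and vanishes on $T\ten_BM$, since $M^2=0$. So the second summand is a dg ideal of square zero.

Consider the left dg $R$-module $X=T\ten_BDU$ and the right dg $R$-module $Y=\cHom_B(T,\Sigma^{-d}V)$. We have $T\ten_BM=X\ten\Sigma^{-d}V$, and
\[
X\ten Y\longrightarrow\cHom_B(T,T\ten_BM),\qquad x\ten y\longmapsto\bigl(t\mapsto x\ten y(t)\bigr),
\]
is a morphism of dg $R$-bimodules. It is bijective because $X$ is finite-dimensional. Therefore $\cEnd_A(T\ten_BA)\cong R\ltimes(X\ten Y)$.

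The cohomology of $R$ is $C$, in degree $0$, and that of $Y$ is $V'$, in degree $d+b$. The cohomology of $X$ is $DU'$, in degree $-a$, by the natural isomorphism $P\ten_BDU\cong D\Hom_B(P,U)$ for finitely generated projective $P$. Let $\tau_{\leq j}$ denote the standard truncation, with the cocycles in degree $j$. Then $\tau_{\leq 0}R$ is a dg subalgebra of $R$ whose action preserves $\tau_{\leq -a}X$ and $\tau_{\leq d+b}Y$. The inclusions and the projections onto the top cohomology give morphisms of dg algebras
\[
R\ltimes(X\ten Y)\longleftarrow
\tau_{\leq 0}R\ltimes(\tau_{\leq -a}X\ten\tau_{\leq d+b}Y)
\longrightarrow C[U',V',d+b-a].
\]
Both are quasi-isomorphisms by the K\"unneth formula. Now apply Theorem~\ref{t:keller}(b).
\end{proof}

\section{Gentle tree algebras}\label{s:tree}

\subsection{Gentle algebras}

Let $Q$ be a finite connected quiver and $I$ a set of paths of length two. A finite-dimensional algebra $kQ/(I)$ is \emph{gentle} if
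\begin{itemize}
\item[(1)] at most two arrows start, and at most two arrows end, at any vertex;
\item[(2)] for any arrow $a$, at most one path $ab$ of length two lies in $I$ and at most one lies outside $I$, and the same holds for the paths $ba$.
\end{itemize}
It is \emph{graded} if each arrow is given an integer degree. It is a \emph{tree algebra} (respectively, a \emph{one-cycle algebra}) if the underlying graph of $Q$ has no cycle (respectively, exactly one cycle).\footnote{Connectedness and finite dimension are implicit in \cite{KY}. Both are forced by the conclusion of Theorem~\ref{t:main}.} Loops and double edges count as cycles.

A \emph{stub} is an additional arrow with only one end attached to $Q$. Attach stubs so that every vertex has exactly two incoming and two outgoing arrows. By (2), at each vertex we can name the incoming arrows $a,a'$ and the outgoing arrows $b,b'$ so that, among the paths of length two in $Q$ through this vertex, those of the form $ab'$ or $a'b$ lie in $I$ and the others do not. We call $ab$ and $a'b'$ \emph{permitted}, and $ab'$ and $a'b$ \emph{forbidden}. Such a choice at all vertices is a \emph{blossoming} of $(Q,I)$. Stubs serve only for bookkeeping and are not elements of the algebra.

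\subsection{Threads}

For the rest of this section, $B=kQ/(I)$ is an ungraded gentle tree algebra with $n$ vertices and a fixed blossoming. Let $P_z=e_zB$ be the projective module at a vertex $z$, and $S_z$ its top.

Consider the paths $a_0a_1\cdots a_{m+1}$, $m\geq 0$, in which $a_0$ is an incoming stub, $a_1,\ldots,a_m$ are arrows of $Q$ and $a_{m+1}$ is an outgoing stub. Such a path is a \emph{thread} if all $a_ia_{i+1}$ are permitted, and an \emph{antithread} if all $a_ia_{i+1}$ are forbidden. As $Q$ has no oriented cycles, each arrow and each stub lies on exactly one thread and exactly one antithread. Each vertex lies on exactly two threads, and a path $ab$ is forbidden precisely when $a$ and $b$ lie on different threads. There are $2n-(n-1)=n+1$ incoming stubs, hence $n+1$ threads.

Given a thread $w$, take the antithread with the same first stub. Let $m(w)$ be the number of arrows of $Q$ on this antithread, and let $\sigma w$ be the thread which shares its last stub. Then $\sigma$ is a permutation of the threads. Counting the arrows of $Q$ gives
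\begin{equation}\label{e:sum}
\sum_w m(w)=n-1.
\end{equation}

To a thread $w$ we attach a uniserial module $E_w$. It has a basis vector $w_z\in E_we_z$ for each vertex $z$ on $w$. An arrow $y\to z$ of $w$ sends $w_y$ to $w_z$, and arrows not on $w$ act by zero.

\begin{lemma}\label{l:ext}
Each $E_w$ has finite projective dimension, and for all threads $w,w'$ and all $j\in\Z$ we have
\[
\dim\Hom^j(E_w,E_{w'})=\delta_{w',w}\,\delta_{j,0}+\delta_{w',\sigma w}\,\delta_{j,m(w)}.
\]
\end{lemma}

\begin{proof}
Let $a_0\cdots a_{m+1}$ be the antithread with the same first stub as $w$, and let $z_i$ be the target of $a_i$ for $0\leq i\leq m$. Read $a_{m+1}B$ as $0$. The kernel of the projective cover $P_{z_0}\to E_w$ is $a_1B$. For $1\leq i\leq m$, left multiplication by $a_i$ is a map $P_{z_i}\to P_{z_{i-1}}$ with image $a_iB$ and kernel $a_{i+1}B$. We obtain a projective resolution
\[
0\longrightarrow P_{z_m}\longrightarrow\cdots\longrightarrow P_{z_0}\longrightarrow E_w\longrightarrow 0.
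\]
Put $E=\bigoplus_{w'}E_{w'}$. Then $\Hom^*(E_w,E)$ is the cohomology of the complex
\[
Ee_{z_0}\xrightarrow{\ \cdot a_1\ }Ee_{z_1}\xrightarrow{\ \cdot a_2\ }\cdots\xrightarrow{\ \cdot a_m\ }Ee_{z_m}.
\]
The space $Ee_{z_i}$ has two basis vectors: $\xi_i$, from the thread containing $a_i$, and $\eta_i$, from the thread containing $a_{i+1}$. For $i<m$ we have $\xi_ia_{i+1}=0$ and $\eta_ia_{i+1}=\xi_{i+1}$. So the cohomology has a basis formed by $\xi_0\in E_w$, in degree $0$, and $\eta_m\in E_{\sigma w}$, in degree $m$.
\end{proof}

\begin{lemma}\label{l:generation}
\begin{itemize}
\item[(a)] For any thread $u$ we have $\thick(E_w\mid w\neq u)=\per(B)$.
\item[(b)] The permutation $\sigma$ is a cycle of length $n+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ be the graph whose nodes are the threads and which has, for each vertex $z$ of $Q$, an edge $z$ joining the two threads through $z$. It is connected, because $Q$ is connected and the two ends of an arrow lie on a common thread. Having $n+1$ nodes and $n$ edges, $G$ is a tree.

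(a) Put $\ct=\thick(E_w\mid w\neq u)$. By Lemma~\ref{l:ext}, $\ct\subseteq\per(B)$. Let $z$ be an edge of $G$, and let $w$ be its endpoint farther from $u$. The composition factors of $E_w$ are $S_z$, occurring once, and simples $S_{z'}$ for edges $z'$ farther from $u$ than $z$. Since $E_w\in\ct$, descending induction on the distance from $u$ shows that $\ct$ contains every $S_z$. Hence it contains $B$.

(b) Let $O$ be an orbit of $\sigma$. By Lemma~\ref{l:ext} there are no non-zero morphisms, in either direction, between $\thick(E_w\mid w\in O)$ and $\thick(E_w\mid w\notin O)$. By (a), $\per(B)$ is the direct sum of these two subcategories. Each $P_z$ is indecomposable, so it lies in one of them. It has a non-zero map to $E_w$ for both threads $w$ through $z$, so these two threads are both in $O$ or both outside $O$. As $G$ is connected, $O$ contains all threads.
\end{proof}

\subsection{A tilting complex}

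Let $C_n$ be the algebra with radical square zero and quiver $1\leftarrow 2\leftarrow\cdots\leftarrow n$, and let $S$ be its simple module at the vertex $n$.

\begin{proposition}\label{p:normal-form}
Let $u$ be a thread, $1\leq\ell\leq n$ and $d\in\Z$. Put $v=\sigma^\ell u$ and
\begin{equation}\label{e:omega}
\omega=d+m(u)+m(\sigma u)+\cdots+m(\sigma^{\ell-1}u).
\end{equation}
Then $B[E_u,E_v,d]$ is derived equivalent to $C_n[S,e_\ell C_n,\omega-n+1]$. In particular, its derived equivalence class depends only on $(n,\ell,\omega)$.
\end{proposition}

\begin{proof}
For $1\leq i\leq n+1$, put $s_i=m(u)+\cdots+m(\sigma^{i-1}u)$ and $T_i=\Sigma^{s_i}E_{\sigma^iu}$, where we replace each module by its minimal projective resolution. Let $T=T_1\oplus\cdots\oplus T_n$. By Lemma~\ref{l:generation}, the threads $\sigma u,\ldots,\sigma^{n+1}u=u$ are distinct and $\thick(T)=\per(B)$. For $1\leq i\leq n$ and $1\leq j\leq n+1$, Lemma~\ref{l:ext} gives
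\[
\Hom^*(T_i,T_j)=\begin{cases}k\text{ in degree }0&\text{if }j=i\text{ or }j=i+1,\\ 0&\text{otherwise.}\end{cases}
\]
Thus $T$ is a tilting complex with endomorphism algebra $C_n$. Moreover $\Hom^*(T,T_\ell)=e_\ell C_n$ and $\Hom^*(T,T_{n+1})=S$, both in degree $0$. In other words, $\Hom^*(T,E_v)$ is $e_\ell C_n$ in degree $s_\ell=\omega-d$, and $\Hom^*(T,E_u)$ is $S$ in degree $s_{n+1}$, which equals $n-1$ by \eqref{e:sum}. The assertion follows from Proposition~\ref{p:extension}.
\end{proof}

\section{Graded gentle one-cycle algebras}\label{s:cycle}

\subsection{Cutting the cycle}

Let $A=kQ/(I)$ be a graded gentle one-cycle algebra with $n$ vertices. Fix a blossoming, and an arrow $\alpha$ on the cycle. Let $d$ be the sum of the degrees of the arrows on the cycle, taken with sign $+$ for those which point in the same direction as $\alpha$ and with sign $-$ for the others.

Deleting $\alpha$ leaves a tree $Q'$. Let $B$ be the ungraded gentle algebra given by $Q'$ and the relations not involving $\alpha$. Cut $\alpha$ into an outgoing stub $\alpha^-$ at its source $s(\alpha)$ and an incoming stub $\alpha^+$ at its target $t(\alpha)$. This turns the blossoming for $A$ into one for $B$. Let $u$ be the thread of $B$ which ends with $\alpha^-$, and $v$ the thread which begins with $\alpha^+$.

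\begin{lemma}\label{l:cut}
\begin{itemize}
\item[(a)] The threads $u$ and $v$ are distinct.
\item[(b)] $A$ is derived equivalent to $B[E_u,E_v,d]$.
\item[(c)] The global dimension of $A$ is infinite if and only if $\sigma v=u$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise $u=v=\alpha^+\pi\alpha^-$ for a possibly trivial path $\pi$ of $Q'$. Then all powers of $\alpha\pi$ are non-zero in $A$, which contradicts $\dim A<\infty$.

(b) Since $Q'$ is a tree, there are integers $h_z$ such that $\deg(a)+h_{t(a)}-h_{s(a)}=0$ for all arrows $a\neq\alpha$. The dg endomorphism algebra of $\bigoplus_z\Sigma^{h_z}e_zA$ is the algebra $A$, with zero differential and with each arrow $a$ placed in degree $\deg(a)+h_{t(a)}-h_{s(a)}$. This change of grading does not affect $d$. By Theorem~\ref{t:keller}(a) we may therefore assume that $\alpha$ has degree $d$ and all other arrows have degree $0$.

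By (a), no thread has the form $\alpha^+\pi\alpha^-$, so no non-zero path of $A$ contains $\alpha$ twice. Hence $A=B\oplus A\alpha A$, and the ideal $A\alpha A$ has square zero and lies in degree $d$. It has a basis consisting of the paths $\pi_y\alpha\rho_z$, where $y$ is a vertex on $u$, $z$ is a vertex on $v$, $\pi_y$ is the part of $u$ from $y$ to $s(\alpha)$, and $\rho_z$ is the part of $v$ from $t(\alpha)$ to $z$. Let $(u_y^*)$ be the basis of $DE_u$ dual to $(u_y)$. An arrow $y'\to y$ of $u$ sends $u_y^*$ to $u_{y'}^*$ and $\pi_y\alpha$ to $\pi_{y'}\alpha$, and every other arrow of $Q'$ annihilates both from the left. Likewise the arrows of $Q'$ act on the $\alpha\rho_z$ as they do on the $v_z$. So $\pi_y\alpha\rho_z\mapsto u_y^*\ten v_z$ is an isomorphism of $B$-bimodules $A\alpha A\to DE_u\ten E_v$, and $A\cong B[E_u,E_v,d]$.

(c) The radical of $e_zA$ is the direct sum of the modules $aA$, for the arrows $a$ of $Q$ starting at $z$. The kernel of the projective cover $e_{t(a)}A\to aA$ is $bA$ if there is an arrow $b$ with $ab\in I$, and is zero otherwise. Thus the global dimension, for graded or ungraded modules alike, is infinite if and only if $Q$ has an infinite path $a_1a_2\cdots$ with all $a_ia_{i+1}\in I$. Since $Q'$ is a tree, such a path must pass through $\alpha$ repeatedly. So it exists if and only if the antithread which begins with $\alpha^+$ ends with $\alpha^-$, that is, if and only if $\sigma v=u$.
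\end{proof}

\subsection{The classification}

By Lemmas~\ref{l:generation}(b) and~\ref{l:cut}(a), there is a unique $\ell\in\{1,\ldots,n\}$ with $v=\sigma^\ell u$. Define $\omega$ by \eqref{e:omega}, and call $(n,\ell,\omega)$ the \emph{type} of $(A,\alpha)$. The following statement contains Theorem~\ref{t:main}.

\begin{theorem}\label{t:explicit}
Let $(A,\alpha)$ be of type $(n,\ell,\omega)$.
\begin{itemize}
\item[(a)] If the global dimension of $A$ is finite, then $1\leq\ell<n$ and $A$ is derived equivalent to $\Gamma(\ell,n-\ell,\omega-\ell)$.
\item[(b)] If it is infinite, then $\ell=n$ and $A$ is derived equivalent to $\Gamma'(n,n-\omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\sigma$ is a cycle of length $n+1$, Lemma~\ref{l:cut}(c) says that the global dimension is infinite exactly when $\ell=n$. By Lemma~\ref{l:cut}(b) and Proposition~\ref{p:normal-form}, algebras of the same type are derived equivalent. It remains to find the types of $\Gamma(p,q,r)$ and $\Gamma'(q,r)$.

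(a) Cut $\Gamma(p,q,r)$ at $\alpha=\gamma_1$, so that $d=r$. The arrows $\beta_1,\ldots,\beta_p$ lie on a single thread. For $0\leq i\leq p$, let $w^i$ be the other thread through $x_i$. Then $w^0=u$ and $w^p=v$. For $i<p$, the thread $w^i$ enters $x_i$ by a stub $a$, the thread $w^{i+1}$ leaves $x_{i+1}$ by a stub $b$, and $a\beta_{i+1}b$ is an antithread. Hence $\sigma w^i=w^{i+1}$ and $m(w^i)=1$. The type is therefore $(p+q,p,r+p)$, which equals $(n,\ell,\omega)$ for $(p,q,r)=(\ell,n-\ell,\omega-\ell)$.

(b) Cut $\Gamma'(q,r)$ at its distinguished arrow, so that $d=q-r$. All remaining arrows lie on one antithread, which runs from $\alpha^+$ to $\alpha^-$. Hence $\sigma v=u$, and $m(w)=0$ for $w\neq v$. The type is therefore $(q,q,q-r)$, which equals $(n,n,\omega)$ for $(q,r)=(n,n-\omega)$.
\end{proof}

\begin{example}
Let $A$ be given by the quiver
\[
\xymatrix{1\ar@<.6ex>[r]^{\alpha}&2\ar@<.6ex>[l]^{\beta}\ar[r]^{\gamma}&3}
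\]
with an arbitrary grading, and cut it at $\alpha$. Then $d=\deg(\alpha)+\deg(\beta)$. We name the threads of $B$ by their vertices. They are $(1)$, $(21)$, $(3)$ and $(23)$.

If $I=\{\beta\alpha,\alpha\gamma\}$, then $u=(1)$ and $v=(21)=\sigma u$, with $m(u)=0$. The type is $(3,1,d)$, and $A$ is derived equivalent to $\Gamma(1,2,d-1)$.

If $I=\{\beta\alpha,\alpha\beta\}$, then $u=(1)$ and $v=(23)$. The permutation $\sigma$ sends $(1)\mapsto(21)\mapsto(3)\mapsto(23)$, and $m$ takes the values $0,1,0$ on the first three of these threads. The type is $(3,3,d+1)$, and $A$ is derived equivalent to $\Gamma'(3,2-d)$.
\end{example}

\end{document}
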